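\documentclass[leqno, letterpaper, 11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\hm}{\widehat m}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}\Large
{\bf Critical powers for one-dimensional nucleation\\ by a single union bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider threshold-$r$ bootstrap percolation on $\bZ^2$ with a cross neighborhood of range at least $r$, started from density $p$. Blanquicett, Gravner, Sivakoff and Wilson proved that the occupation time of the origin is of exact order $p^{-\gamma}$, for an explicit $\gamma=\gamma(r)$. We give a short, self-contained proof. The lower bound, which is the difficult half, is reduced to counting the edges of two graphs of bounded size, followed by one union bound. The same approach gives a short proof of their theorem on line growth, with no distinction between the symmetric and asymmetric cases.
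\end{abstract}

\section{Introduction}\label{sec-intro}

In many growth models, the occupied phase spreads from a small nucleus that appears by chance. Blanquicett, Gravner, Sivakoff and Wilson \cite{BGSW} studied planar models in which the cheapest nuclei produce only lines, and two-dimensional growth begins once enough lines cooperate. A line can help to create parallel lines close to it, and also perpendicular lines anywhere along its length. A lower bound on the nucleation time therefore has to exclude all cascades of such help. The purpose of this paper is to show that the cascades need not be followed: one can stop them early and count what they have used.

We recall the setting. Fix an integer {\it range\/} $\rho$. The neighborhood of $x\in\bZ^2$ is the cross $\cN_x=\cN_x^h\cup\cN_x^v$, where
$$
\cN_x^h=x+[-\rho,\rho]\times\{0\},\qquad \cN_x^v=x+\{0\}\times[-\rho,\rho],
$$
and intervals consist of integers. The initial set $\xi_0$ contains each site independently with probability $p$. Occupied sites stay occupied, and further sites are added by one of two rules.
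\begin{itemize}
\item In {\it bootstrap percolation\/} with threshold $r$, a site $x$ belongs to $\xi_{t+1}$ if $|\cN_x\cap\xi_t|\ge r$.
\item In {\it line growth\/} with parameters $s\le r$, it does so if $|\cN_x^h\cap\xi_t|\ge r$ or $|\cN_x^v\cap\xi_t|\ge s$.
\end{itemize}
In the language of \cite{BGSW}, these are the rules with triangular and rectangular zero-sets. As there, we assume throughout that $\rho\ge r$, and study
$$
T=\inf\{t\ge0:\mathbf 0\in\xi_t\}.
$$

Bootstrap percolation goes back to \cite{CLR}, and its version with cross neighborhoods to \cite{HLR}. Line growth is a finite-range analogue of line percolation \cite{BBLN}; the infinite-range versions of both rules belong to the class studied in \cite{GSS}. For $\rho\ge r$, both rules are supercritical in the sense of \cite{BSU}, so $T$ lies between two powers of $1/p$, and the problem is to find the correct power.

For a deterministic $a=a(p)$, write $T\lesssim a$ and $T\gtrsim a$ if, respectively,
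$$
\lim_{\lambda\to\infty}\limsup_{p\to0}\prob{T\ge\lambda a}=0
\qquad\text{and}\qquad
\lim_{\lambda\to0}\limsup_{p\to0}\prob{T\le\lambda a}=0.
$$
The number $\gamma_c$ is the {\it critical power\/} if $p^{-(\gamma_c-\epsilon)}\lesssim T\lesssim p^{-(\gamma_c+\epsilon)}$ for all $\epsilon>0$. It is {\it pure\/} if this also holds for $\epsilon=0$. Our main goal is a simple proof of the following result, which is Theorem~1.1 of \cite{BGSW}.

\begin{theorem}\label{thm-bp}
Bootstrap percolation with threshold $r\ge1$ has the pure critical power
$$
\gamma_c=\frac{(\hm+1)(2r-\hm)}{2(\hm+2)},\qquad\text{where}\quad
\hm=\left\lceil\frac{\sqrt{9+8r}-5}{2}\right\rceil .
$$
\end{theorem}

The upper bound comes from a direct construction, due to \cite{Bla, BGSW}, which we repeat for completeness. The only earlier proof of the lower bound that we know of is the one in \cite{BGSW}. It dominates the dynamics by a process that fills whole rows and columns. It then estimates, for each round and each $m$, the number of clumps of $m$ nearby parallel lines, and the increment of that number. The induction over rounds controls dependence by the FKG inequality, and solves several maximization problems over the ways in which a clump can grow.

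We keep the idea of filling rows and columns, and replace all of its analysis. We show deterministically that, unless the origin is initially occupied, its occupation requires a pattern of bounded size with some number $d\ge 1$ of free coordinates and at least $\gamma_c d$ initially occupied sites. In a box of side $n$, such a pattern has probability $O((np^{\gamma_c})^d)$, and this finishes the proof. There is no induction over rounds, no conditioning or correlation inequality, and no comparison of growth scenarios. The outcome is the explicit estimate $\prob{T\le t}\le p+Ctp^{\gamma_c}$.

The ingredients have familiar sources. Stopping when a component first reaches a given size is the device of Aizenman and Lebowitz \cite{AL}. Counting the initial elements of a witness set is used for graph bootstrap percolation in \cite{BBM}. Weighing occupied sites against free coordinates is the energy--entropy balance of \cite{GSS}. Finally, our edge count (\ref{eq-edges}) is an easy case of the Erd\H os--Gallai bound for graphs without long cycles \cite{EG}. We do not use any result from these papers or from \cite{BGSW}.

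The same approach yields Theorem~1.2 of \cite{BGSW}.

\begin{theorem}\label{thm-line}
Line growth with $2\le s\le r$ has the critical power $\gamma_c=(r-1)s/r$.
\end{theorem}

The original proof consists of four arguments, as each bound is proved separately for $s<r$ and for $s=r$. Here one count gives both lower bounds. For the upper bound, we rearrange the sprinkling construction that \cite{BGSW} uses for $s<r$ so that it also covers $s=r$. We do not treat the results of \cite{BGSW} on L-shaped zero-sets or on the logarithmic correction for $r=s=2$.

Section~\ref{sec-prelim} fixes conventions. Sections~\ref{sec-bp} and~\ref{sec-line}, which are independent of each other, prove Theorems~\ref{thm-bp} and~\ref{thm-line}. Section~\ref{sec-open} lists two questions.

\section{Preliminaries}\label{sec-prelim}

Sites of $\xi_0$ are called {\it black\/}. The dynamics {\it on a box\/} $B$ is the one in which sites outside $B$ are never occupied; by monotonicity, it is dominated by the dynamics on $\bZ^2$. A {\it line\/} is a row or a column of the box, and it is {\it full\/} when all its sites are occupied. We let $B_n=[0,n-1]^2$. The positive constants $c$ and $C$ may change from one appearance to the next. They depend on the parameters of the rule (and, in Section~\ref{sec-line}, on $J$ or $\delta$), but never on $p$, $n$ or $t$. ``With high probability'' means with probability tending to $1$ as $p\to0$.

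\begin{lemma}\label{lemma-local}
Let $t\ge1$ be an integer. If $T\le t$, then the dynamics on $[-\rho t,\rho t]^2$ occupies $\mathbf 0$.
\end{lemma}

\begin{proof}
For $j=0,1,\ldots,t$ in turn, this dynamics agrees at time $j$ with the dynamics on $\bZ^2$ at all sites of $[-\rho(t-j),\rho(t-j)]^2$.
\end{proof}

\begin{lemma}\label{lemma-binom}
A binomial random variable $X$ with mean $\mu>0$ satisfies $\prob{X>0}\ge\frac12\min(1,\mu)$ and $\prob{X<\mu/2}\le4/\mu$. For $1\le j\le n$, a given line of $B_n$ contains $j$ consecutive black sites with probability at least $\frac1{4j}\min(1,np^j)$.
\end{lemma}

\begin{proof}
Use $\prob{X=0}\le e^{-\mu}$ and Chebyshev's inequality. For the last claim, consider $\lfloor n/j\rfloor\ge n/(2j)$ disjoint intervals of $j$ sites.
\end{proof}

\section{Bootstrap percolation}\label{sec-bp}

For $1\le k\le r$, let
\begin{equation}\label{eq-gamma}
\gamma_k=\frac{r+(r-1)+\cdots+(r-k+1)}{k+1}=(r-k)\,\frac{k}{k+1}+\frac k2,
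\end{equation}
and let $\gamma=\max_k\gamma_k$. At the end of the section we check that $\gamma$ is the number in Theorem~\ref{thm-bp}.

\subsection{Upper bound}

\begin{lemma}\label{lemma-bp-upper}
If $n\ge\max(r,p^{-\gamma})$ is an integer, then $\prob{T>(r+1)n}\le\exp(-cnp^\gamma)$.
\end{lemma}

\begin{proof}
Call a strip of $r$ consecutive rows of $B_n$ {\it packed\/} if its rows, from the bottom up, contain runs of $r,r-1,\ldots,1$ consecutive black sites. Once the lowest $i$ rows of a packed strip are full, the run of length $r-i$ in the next row grows at both ends until that row is full. So the strip is full by time $rn$. It then spreads up and down, and $B_n$ is full by time $(r+1)n$.

By Lemma~\ref{lemma-binom}, a given strip is packed with probability at least
$$
c\prod_{j=1}^r\min(1,p^{j-\gamma})=c\,p^{(k+1)\gamma_k-k\gamma}\ge c\,p^\gamma,
$$
where $k$ is the number of $j\in[1,r]$ with $j>\gamma$; note that $k\ge 1$, as $\gamma<r$. The lemma follows because $B_n$ contains $\lfloor n/r\rfloor$ disjoint strips.
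\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lemma-bp-lower}
For every integer $t\ge1$, we have $\prob{T\le t}\le p+Ctp^\gamma$.
\end{lemma}

Fix $k$ with $\gamma_k=\gamma$, and let $B=[-\rho t,\rho t]^2$. A nonempty set $W\subseteq B$ is the vertex set of two graphs: in $H$, two sites are adjacent if their rows are within distance $\rho$, and in $V$, if their columns are within distance $\rho$. Let $h$ and $v$ be the numbers of components of $H$ and $V$. The number of {\it free coordinates\/} of $W$ is
$$
d(W)=
\begin{cases}
h+v-1&\text{if $W$ meets a coordinate axis,}\\
h+v&\text{otherwise.}
\end{cases}
$$
Note that $d(W)\ge1$. The following deterministic statement is the core of the proof.

\begin{lemma}\label{lemma-bp-key}
Assume that $\mathbf 0$ is not black, but is occupied by the dynamics on $B$. Then there is a nonempty $W\subseteq B$, with $|W|\le4\rho k$, such that $\bigcup_{x\in W}\cN_x$ contains at least $\gamma\, d(W)$ black sites.
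\end{lemma}

\begin{proof}
We successively mark lines of $B$, and call a site {\it covered\/} if it lies on a marked line. At each step, choose one uncovered site $x\in B$ such that $\cN_x\cap B$ contains at least $r$ sites that are black or covered. Call $x$ a {\it pivot\/}, and mark its row and its column. When no choice is left, the dynamics on $B$ can add nothing to the set of black or covered sites. Therefore $\mathbf 0$ is eventually covered.

Call a component of the graph $H\cup V$ on the current set of pivots a {\it cluster\/}. Stop as soon as $\mathbf 0$ is covered or some cluster has at least $k$ pivots. Let $z$ be the last pivot, $W$ its cluster, and $m=|W|$. From now on, $H$, $V$, $h$, $v$ and $d$ refer to $W$, and $e(\cdot)$ denotes the number of edges. Before $z$ was added, every cluster had at most $k-1$ pivots. Pivots lie in distinct rows and distinct columns, so $z$ has at most $4\rho$ neighbors in $H\cup V$. Hence $m\le1+4\rho(k-1)\le 4\rho k$.

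\medskip
\noindent{\it Step 1: black sites\/}. The number $N$ of black sites in $\bigcup_{x\in W}\cN_x$ satisfies
\begin{equation}\label{eq-black}
N\ge rm-e(H)-e(V).
\end{equation}
Indeed, consider the moment when $x\in W$ is chosen. Neither line through $x$ is marked yet. So a covered site of $\cN_x^v$ lies on the row of an earlier pivot adjacent to $x$ in $H$, and a covered site of $\cN_x^h$ lies on the column of an earlier pivot adjacent to $x$ in $V$. The number of uncovered black sites in $\cN_x\cap B$ is thus at least $r$ minus the total number of edges, in $H$ and in $V$, from $x$ to earlier pivots. These black sites now become covered, so they are not counted again. Summing over $x\in W$ gives (\ref{eq-black}).

\medskip
\noindent{\it Step 2: edges\/}. We have
\begin{equation}\label{eq-edges}
e(H)\le\frac k2(m-h),\qquad e(V)\le\frac k2(m-v).
\end{equation}
To see this, take the components of $H-z$, and add $z$ to each one that is adjacent to $z$ in $H$. Every edge of $H$ lies in one of the resulting pieces. A piece has some number $j\le k$ of vertices, and hence at most $\binom j2\le\frac k2(j-1)$ edges. The numbers $j-1$ add up to $(m-1)-(h-1)$, because each vertex other than $z$ is in exactly one piece, and exactly $h-1$ pieces do not contain $z$. The same argument applies to $V$.

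\medskip
\noindent{\it Step 3: free coordinates\/}. We have
\begin{equation}\label{eq-free}
m\ge\frac k{k+1}\,d.
\end{equation}
Spanning forests of $H$ and $V$ together connect $W$, so $(m-h)+(m-v)\ge m-1$, that is, $h+v\le m+1$. If $m\ge k$, then $d\le m+1\le m(k+1)/k$. Otherwise we stopped because $z$ lies on a coordinate axis, and then $d\le m$.

\medskip
The three steps and (\ref{eq-gamma}) give
\[
N\ge(r-k)m+\frac k2(h+v)\ge\left((r-k)\,\frac k{k+1}+\frac k2\right)d=\gamma d.\qedhere
\]
\end{proof}

The count is exact for $k$ pivots in consecutive rows and distant columns, away from the axes, that use $r,r-1,\ldots,r-k+1$ black sites. This is the bottom of a packed strip, which explains why the two bounds match.

\begin{proof}[Proof of Lemma~\ref{lemma-bp-lower}]
Let $n=2\rho t+1$ be the side of $B$. We may assume that $np^\gamma\le1/2$, as otherwise the claim holds for large $C$.

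There are at most $Cn^d$ sets $W\subseteq B$ with $|W|\le4\rho k$ and $d(W)=d$. Indeed, specify the row of one site in each component of $H$, and the column of one site in each component of $V$. If $W$ meets an axis, that axis can be taken as one of these $h+v$ lines. Every site of $W$ is within distance $4\rho^2k$ of a specified row and of a specified column, so boundedly many choices remain.

For each such $W$, the set $\bigcup_{x\in W}\cN_x$ has bounded size, so it contains at least $\gamma d$ black sites with probability at most $Cp^{\gamma d}$. By Lemmas~\ref{lemma-local} and~\ref{lemma-bp-key},
\[
\prob{T\le t}\le p+C\sum_{d\ge1}(np^\gamma)^d\le p+Ctp^\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bp}]
Lemmas~\ref{lemma-bp-upper} and~\ref{lemma-bp-lower} give $p^{-\gamma}\lesssim T\lesssim p^{-\gamma}$. It remains to evaluate $\gamma$. As $\gamma_{k+1}$ is a weighted average of $\gamma_k$ and $r-k$, we have $\gamma_{k+1}\le\gamma_k$ exactly when $r-k\le\gamma_k$, that is, when $k^2+3k\ge2r$. The maximum is therefore attained at the least such $k\ge 1$, which is $\lceil(\sqrt{9+8r}-3)/2\rceil=\hm+1\le r$. Finally, $\gamma_{\hm+1}=(\hm+1)(2r-\hm)/(2(\hm+2))$.
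\end{proof}

\section{Line growth}\label{sec-line}

In this section, $2\le s\le r$ and $\gamma=(r-1)s/r$. Note that $\gamma\ge1$ and $\gamma+s/r=s$.

\subsection{Upper bound}

\begin{lemma}\label{lemma-line-upper}
Fix an integer $J\ge1$, and let $\epsilon=s/(rJ)$ and $n=\lceil p^{-\gamma-\epsilon}\rceil$. Then $T\le2Jn$ with high probability.
\end{lemma}

\begin{proof}
The black sites dominate the union of $2J$ independent {\it layers\/}, each of density $p/(2J)$. In $B_n$, fix $\lfloor n/r\rfloor$ disjoint vertical strips of width $r$ and $\lfloor n/s\rfloor$ disjoint horizontal strips of width $s$. For $j=1,\ldots,J$, we use the first $2j-1$ layers to construct a set $V_j$ of columns that are full by time $(2j-1)n$. With high probability, the first $2j-2$ layers will be such that, conditionally on them, columns belong to $V_j$ independently, with probability at least $cp^{s/r-j\epsilon}$.

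Let $V_1$ consist of the columns with $s$ consecutive sites in the first layer. It has the required property by Lemma~\ref{lemma-binom}, as $np^s\ge p^{s/r-\epsilon}$.

Assume that $V_j$ is constructed, with $j<J$. Each estimate below is an application of Lemma~\ref{lemma-binom}, conditionally on the earlier layers. Call a vertical strip {\it ready\/} if its first $r-1$ columns are in $V_j$. With high probability, the number of such strips is at least $cnp^{(r-1)(s/r-j\epsilon)}\ge cp^{-j\epsilon}$.

Call a horizontal strip {\it ready\/} if its first row has a site of layer $2j$ in the last column of some ready vertical strip. That row is then full by time $2jn$. Horizontal strips are ready independently, with probability at least $cp^{1-j\epsilon}$. As $np^{1-j\epsilon}\to\infty$, with high probability at least $cnp^{1-j\epsilon}$ of them are ready.

Put a column in $V_{j+1}$ if, for some ready horizontal strip, its sites in the last $s-1$ rows of the strip all belong to layer $2j+1$. Such a column is full by time $(2j+1)n$. Columns qualify independently, with probability at least $c\min(1,np^{s-j\epsilon})\ge cp^{s/r-(j+1)\epsilon}$. This completes the construction.

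Columns belong to $V_J$ with probability at least $c$. So, with high probability, all $r$ columns of some vertical strip are in $V_J$, and then every row of $B_n$ is full by time $2Jn$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lemma-line-lower}
Fix $\delta\in(0,1)$, and let $t=\lfloor p^{-(1-\delta)\gamma}\rfloor$. Then $\prob{T\le t}\le Cp^\delta$.
\end{lemma}

\begin{proof}
Let $B=[-\rho t,\rho t]^2$, $n=2\rho t+1$ and $K=\lceil\gamma/\delta\rceil$. We mark lines of $B$ one at a time, and again call the sites on marked lines covered. A {\it seed\/} of a row (resp., column) is a set of $r$ (resp., $s$) of its sites, all black or covered, within an interval of $2\rho+1$ sites. At each step, choose an unmarked line and a seed of it, and mark the line. The previously covered sites of this seed lie on distinct marked perpendicular lines, the {\it parents\/} of the line. The other sites of the seed are black, and the line {\it owns\/} them. No site has two owners.

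Assume that $T\le t$ and that $\mathbf 0$ is not black. When no more lines can be marked, the dynamics on $B$ can add nothing to the black or covered sites, so $\mathbf 0$ is covered by Lemma~\ref{lemma-local}. The {\it ancestry\/} of a marked line consists of the line, its parents, their parents, and so on. Let $L$ be the first marked line for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $L$ contains $\mathbf 0$;
\item[(b)] $L$ owns no site;
\item[(c)] the ancestry of $L$ has at least $K$ lines.
\end{enumerate}
List the ancestry of $L$ as $L_1=L,L_2,\ldots,L_m$, from the last marked line to the first. By the choice of $L$, we have $m\le1+r(K-1)$, and each of $L_2,\ldots,L_m$ owns a site. Call a parent of $L_i$ {\it new\/} if it is not a parent of any of $L_1,\ldots,L_{i-1}$. Thus each $L_j$ with $j\ge 2$ is a new parent of exactly one $L_i$, and $i<j$. Call $L_i$ {\it free\/} if all its parents, if any, are new; in particular, $L_1$ is free. Let $d\ge1$ be the number of free lines, and let $S$ be the set of sites owned by $L_1,\ldots,L_m$.

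\medskip
\noindent{\it Step 1\/}. We have $|S|\ge\gamma d$.
\medskip

Give each row weight $1$ and each column weight $s/r$. Let $w_i$ be the weight of $L_i$, $u_i$ the total weight of its new parents, and $N_i$ the number of sites it owns. For $i\ge2$, we use $N_i\ge1$ to get
$$
N_i+u_i\ge
\begin{cases}
1+(r-1)s/r=w_i+\gamma&\text{if $L_i$ is a free row,}\\
s=w_i+\gamma&\text{if $L_i$ is a free column,}\\
1\ge w_i&\text{if $L_i$ is not free.}
\end{cases}
$$
Also, $N_1+u_1\ge s\ge\gamma$, whether $L_1$ is a row or a column. Add these inequalities. The weights cancel, because $\sum_{i\ge1}u_i=\sum_{i\ge2}w_i$, and the claim follows.

\medskip
\noindent{\it Step 2\/}. Given $L$ and $d$, there are at most $Cn^d$ possible sets $S$.
\medskip

For $i=1,\ldots,m$ in turn, specify the seed of $L_i$, which of its sites $L_i$ owns, and the indices of its parents. When we reach $L_i$, its position is already known. Its seed can be chosen in at most $Cn$ ways. If $L_i$ is not free, there are at most $C$ ways, as the seed must meet one of the boundedly many perpendicular lines specified so far.

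\medskip
A given set $S$ with $|S|\ge\gamma d$ is black with probability $p^{|S|}$, and $n^dp^{|S|}\le Cp^{\delta|S|}$. Both $d$ and $|S|$ are bounded, and $|S|\ge1$, so it only remains to sum over $L$. In case (a), there are two choices of $L$. In case (b), the seed of $L$ serves only to identify its parents, so the list of possible sets $S$ depends only on the direction of $L$, and there are again two choices. If (c) holds and (b) does not, there are $2n$ choices, but $|S|\ge K$. Therefore
\[
\prob{T\le t}\le p+Cp^\delta+Cnp^{\delta K}\le Cp^\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-line}]
Take $J$ arbitrarily large in Lemma~\ref{lemma-line-upper} and $\delta$ arbitrarily small in Lemma~\ref{lemma-line-lower}.
\end{proof}

\section{Open problems}\label{sec-open}

\begin{enumerate}
\item It is asked in \cite{BGSW} whether the critical power exists for every zero-set. Can it always be approximated by counting patterns of bounded size, as in Lemma~\ref{lemma-line-lower}?
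\item In the setting of Theorem~\ref{thm-bp}, does $p^{\gamma_c}T$ converge in distribution as $p\to0$?
\end{enumerate}

\end{document}
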